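\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ex}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}

\title{Identification of a sparse random graph by $o(\log n)$ matrix-vector multiplications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the random graph $G(n,c\ln n/n)$, $c>1$, is determined among all graphs by the numbers of walks of lengths $1,\ldots,k$ starting at its vertices, where $k=O(\log n/\sqrt{\log\log n})$, and that this order of $k$ is optimal. Earlier identification theorems for walk counts concern $G(n,1/2)$ and use walks of length linear in $n$. Our result follows from a theorem, valid at every density from the connectivity threshold to $1/2$, that gives the optimal order of the walk length needed to tell apart all small sets of vertices. We also answer a question of Verbitsky and Zhukovskii by exhibiting a graph whose walk counts distinguish its vertices but do not determine the graph.
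\end{abstract}

\section{Introduction}

Let $G$ be a graph on $[n]=\{1,\ldots,n\}$ with adjacency matrix $A$, and let $\one$ be the all-ones vector. The entry $w^G_j(x)$ of $A^j\one$ counts the walks of length $j$ that start at $x$. We write $W^G_k$ for the matrix with columns $\one,A\one,\ldots,A^k\one$. The matrix $W^G_{n-1}$ is the \emph{walk matrix} of $G$ (\emph{WM}). Call $G$ \emph{$k$-identifiable} if every graph $H$ for which $W^H_k$ is a row permutation of $W^G_k$ is isomorphic to $G$.

Verbitsky and Zhukovskii \cite{VZ} proved that, for $G=G(n,1/2)$, the rows of $W^G_3$ are with high probability pairwise different and so give a canonical labeling. They observed that identification needs much more, since a counting argument excludes $k=o(\sqrt{n/\log n})$. The known positive result, on the other hand, uses the entire walk matrix. The counting argument applies at other densities as well, and our main result shows that near the connectivity threshold it gives the right answer.

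\begin{theorem}\label{thm:id}
There is an absolute constant $C$ for which the following holds. Let $G=G(n,p)$, where $d=np$ satisfies $d-\ln n\to\infty$ and $d=o(\ln^2n/\ln\ln n)$. Set
$$k_*=\sqrt{d\ln n/\ln d}.$$
Then each of the following is true with high probability.
\begin{enumerate}
\item If $d=o(\ln n\ln\ln n)$, then $G$ is $\lceil Ck_*\rceil$-identifiable.
\item In the whole range of $d$, the graph $G$ is $\lceil Cd\rceil$-identifiable.
\item For any fixed $\eta\in(0,1)$, the graph $G$ is not $\lfloor(1-\eta)k_*\rfloor$-identifiable.
\end{enumerate}
\end{theorem}

Thus a few steps of the power method produce a complete invariant.

\medskip
\noindent\textsc{Algorithm B}

\noindent\textsc{Input:} a graph with adjacency matrix $A$ and an integer $k$.
\begin{enumerate}
\item Set $D_0=\one$ and compute $D_j=AD_{j-1}$ for $j=1,\ldots,k$.
\item Output the rows of the matrix $(D_0,\ldots,D_k)$ in lexicographic order.
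\end{enumerate}

\begin{corollary}
Let $G=G(n,c\ln n/n)$ for a constant $c>1$. For a suitable $k=O(\log n/\sqrt{\log\log n})$, with high probability the output of Algorithm~B on $G$ differs from its output on every graph not isomorphic to $G$. This output is computed from adjacency lists in time $n(\log n)^{O(1)}$ and occupies $O(n\log^2n)$ bits.
\end{corollary}

The last bound has the same order as the entropy of $G$, so the first $k$ columns of the walk matrix encode the graph with only a constant factor of redundancy.

We now compare this with earlier work. Liu and Siemons \cite{LS} showed that a non-singular walk matrix determines the graph, and O'Rourke and Touri \cite{OT} showed that the walk matrix of $G(n,1/2)$ is non-singular with high probability. Xiang \cite{Xiang} recently proved that almost all graphs are determined by their generalized spectrum. Together with \cite{OT}, this implies that the column sums $\one^\top A^j\one$, $j<2n$, already identify $G(n,1/2)$. These arguments need the vectors $A^j\one$ to span the whole space. We know of no published identification theorem that uses $o(n)$ columns, and of none near the connectivity threshold even for the full walk matrix. Color refinement, a stronger procedure \cite{VZ}, is known to identify random graphs in the dense regime \cite{BES} and down to the connectivity threshold \cite{CP,AKM}.

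Part 1 of Theorem \ref{thm:id} comes from a result that is not limited to sparse graphs. For $S\subseteq[n]$, let $w^G_j(S)=\sum_{x\in S}w^G_j(x)$. Call $G$ \emph{$(s,k)$-discrete} if the vectors $(w^G_0(S),\ldots,w^G_k(S))$ are pairwise different for all sets $S$ of at most $s$ vertices. In these terms, the theorem of \cite{VZ} says that $G(n,1/2)$ is $(1,3)$-discrete but not $(1,2)$-discrete.

\begin{theorem}\label{thm:sets}
There is an absolute constant $C$ for which the following holds. Let $G=G(n,p)$, where $p\le1/2$ and $d=np$ satisfies $d-\ln n\to\infty$. Let $s\ge1$ be an integer with $s=o(\ln n\ln d)$, and set $\kappa=\sqrt{s\ln n/\ln d}$. Then with high probability
\begin{enumerate}
\item $G$ is $(s,\lceil C\kappa\rceil)$-discrete, and
\item $G$ is not $(s,\lfloor\kappa/2\rfloor)$-discrete.
\end{enumerate}
\end{theorem}

The condition $d-\ln n\to\infty$ is necessary for Part 1, because otherwise two isolated vertices appear with non-vanishing probability. In $G(n,1/2)$, the theorem says that walks of length $\Theta(\sqrt s)$ are necessary and sufficient to separate all sets of size at most $s$, for any $s=o(\log^2n)$.

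We do not settle the identification problem for dense graphs. For $G(n,1/2)$ the gap between $\sqrt{n/\log n}$ and $n$ remains open, as closing it by our approach would require sets of linear size.

Following \cite{VZ}, call a graph \emph{WM-discrete} if the rows of its walk matrix are pairwise different, and \emph{WM-identifiable} if it is $(n-1)$-identifiable. For color refinement, discreteness implies identifiability. It is asked in \cite{VZ} whether the same holds for walk counts. It does not.

\begin{theorem}\label{thm:example}
There is a graph on $13$ vertices that is WM-discrete but not WM-identifiable.
\end{theorem}

\paragraph{Outline of proofs.}
If $G\ne H$ and $W_k^G=W_k^H$, then some vertex has different neighborhoods in $G$ and $H$ with the same total walk counts. We therefore fix a sparse nonzero vector $z$ with entries $0,\pm1$ and bound the probability that $z^\top A^j\one=0$ for all $j<k$. A union bound over $z$ can succeed only if a typical one of these equalities has probability $d^{-\Omega(k)}$ given the others.

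We first expose the graph near $z$ until some vector $A^iz$ has many nonzero entries at unexposed vertices. A similar exploration is used for color refinement in \cite{AKM}. We then work modulo a prime $q=d^{\Theta(k)}$ and estimate Fourier coefficients. Repeated use of the Cauchy--Schwarz inequality removes all terms but the one of highest degree. This is Weyl differencing, in the form used in \cite{BNS,VW}; a related decoupling appears in \cite{CTV}. What remains is a signed count of paths through a layered subgraph, which we are free to choose.

The choice of this subgraph is the main point. Layers fixed in advance have about $n/k$ vertices each, so paths branch at a rate of only $d/k$, which is too slow near the connectivity threshold. We instead build the layers adaptively from disjoint stars. The branching rate is then a power of $d$, and an estimate in the spirit of Hal\'asz \cite{Halasz} shows that the path count spreads out modulo $q$.

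Differencing $r$ times costs a factor $2^r$ in the exponent, and this is what limits our range. For Part 2 of Theorem \ref{thm:id}, we reduce $r$ by differencing only edges that lie far apart. Theorems \ref{thm:id} and \ref{thm:sets} are proved in Section \ref{s:random}, and Theorem \ref{thm:example} in Section \ref{s:example}.

\section{Identification of a random graph}\label{s:random}

\subsection{Probability preliminaries}

We write $\ex(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. Throughout this section, $n$ is sufficiently large.

\begin{lemma}[Chernoff's bound; see {\cite[Theorem 2.1]{JLR}}]
Let $X$ be binomial with mean $\mu$, and let $\varphi(\alpha)=\alpha\ln\alpha-\alpha+1$. Then $\Prob[X\le\alpha\mu]\le e^{-\varphi(\alpha)\mu}$ for $0<\alpha\le1$, and $\Prob[X\ge\alpha\mu]\le e^{-\varphi(\alpha)\mu}$ for $\alpha\ge1$.
\end{lemma}

Since $\varphi(3)>1.2$, the maximum degree of $G(n,p)$ is with high probability at most $3d$ whenever $d\ge\ln n$.

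\begin{lemma}[Differencing; cf.\ \cite{BNS,VW}]\label{lem:diff}
Let $X_1,\ldots,X_r$ be independent random variables with finite ranges, and let $X'_1,\ldots,X'_r$ be independent copies of them. For a real function $f$, set
$$\Delta f=\sum_{I\subseteq[r]}(-1)^{|I|}f(X^I),$$
where $X^I$ is obtained from $X=(X_1,\ldots,X_r)$ by replacing $X_i$ with $X_i'$ for $i\in I$. Then $|\E\,\ex(f(X))|^{2^r}\le\E\,\ex(\Delta f)$.
\end{lemma}

\begin{proof}
For any function $g$, the Cauchy--Schwarz inequality gives $|\E\,\ex(g)|^2\le\E|\E_{X_i}\ex(g)|^2=\E\,\ex(g-g')$, where $g'$ is $g$ with $X_i$ replaced by $X'_i$. Apply this for $i=1,\ldots,r$ in turn.
\end{proof}

If $Z$ is the difference of two independent Bernoulli variables with parameter $p\le1/2$, then
\begin{equation}\label{eq:char}
0\le\E\,\ex(xZ)=1-2p(1-p)(1-\cos2\pi x)\le\exp\bigl(-p(1-\cos2\pi x)\bigr).
\end{equation}

\begin{lemma}\label{lem:cos}
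For every real $x$ and integer $M\ge1$,
$$\frac1M\sum_{\tau=1}^M(1-\cos2\pi\tau x)\ge\frac14\min(1,M^2\|x\|^2).$$
\end{lemma}

\begin{proof}
We may assume $0\le x\le1/2$. If $x\le1/(2M)$, use $1-\cos2\pi\tau x\ge8\tau^2x^2$. Otherwise $M\ge2$, and
$$\Bigl|\sum_{\tau=1}^M\ex(\tau x)\Bigr|\le\frac1{\sin\pi x}\le\frac1{\sin(\pi/2M)}\le\frac M{\sqrt2}.\qedhere$$
\end{proof}

Call a vertex \emph{heavy} if its degree is at least $d/100$, and \emph{light} otherwise. For a vector $y$, let $\nu(y)$ be the number of heavy vertices in $\supp y$.

\begin{lemma}\label{lem:exp}
Let $d-\ln n\to\infty$ and $d\le n^{1/10}$. With high probability, every nonzero vector $y$, over $\bZ$ or over any $\bZ_q$, with $|\supp y|\le n^{1/5}$ satisfies
$$\nu(Ay)\ge\max\bigl(1,\,d\,\nu(y)/300\bigr).$$
\end{lemma}

\begin{proof}
With high probability $G$ has the following properties.
\begin{itemize}
\item[(a)] All degrees lie between $1$ and $3d$.
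\item[(b)] No two light vertices are within distance $4$, and no light vertex lies on a cycle of length at most $4$.
\item[(c)] Every set of $x\le n^{1/3}$ vertices spans at most $3x/2$ edges.
\end{itemize}
Property (a) is standard. For (b), note that $\varphi(0.01)>0.94$. The expected numbers of forbidden paths and cycles are therefore $O(nd^4e^{-1.8d})$ and $O(d^4e^{-0.9d})$, and both are $o(1)$. The expected number of sets of size $x$ violating (c) is at most $(en/x)^x(e\,x\,p/3)^{3x/2}\le n^{-x/6}$.

Suppose $\nu(y)=0$. Take $x\in\supp y$ and a neighbor $w$ of $x$. By (b), $w$ is heavy and $x$ is its only light neighbor, so $(Ay)(w)=y(x)\ne0$.

Now suppose that the set $T$ of heavy vertices in $\supp y$ is non-empty. Let $Y$ consist of the vertices outside $T$ with at least two neighbors in $T$. By (a), we have $|T\cup Y|\le n^{1/3}$. Hence (c) gives
$$2|Y|\le e(T)+e(T,Y)\le\tfrac32(|T|+|Y|),$$
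so that $|Y|\le3|T|$ and $e(T)+e(T,Y)\le6|T|$. At least $(d/100-12)|T|$ vertices outside $T$ thus have exactly one neighbor in $T$. By (b), each vertex of $T$ has at most one neighbor that is light or adjacent to a light vertex. After discarding these neighbors, at least $d|T|/300$ vertices remain, and they are heavy and belong to $\supp Ay$.
\end{proof}

We will repeatedly generate a part of $G$ in two stages. First, each pair is included in a \emph{doubled graph} with probability $2p$. Then a fair \emph{coin} is tossed for each edge of the doubled graph to decide whether it is kept in $G$.

\subsection{Proof of Theorem \ref{thm:sets}: Part 1}\label{ss:main}

Set
$$\lambda=5s\ln n,\qquad m=\lceil2000\kappa\rceil,\qquad\Lambda=\lceil8^m\lambda\rceil,$$
and choose a prime $q$ with $d^{m/20}\le q\le2d^{m/20}$. The assumption on $s$ gives $s\le\ln^2n\le d^2$ and $m=o(\ln n)$. Consequently,
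\begin{equation}\label{eq:param}
m\ge2000,\qquad m=o(d),\qquad\Lambda=n^{o(1)},\qquad q^{-m/2}\le e^{-\lambda}.
\end{equation}
Let $\cZ$ be the set of nonzero vectors in $\{0,\pm1\}^n$ with at most $2s$ nonzero entries. Then $|\cZ|\le(2n+1)^{2s}\le e^{3s\ln n}$. It suffices to show that, with high probability, no $z\in\cZ$ satisfies
\begin{equation}\label{eq:zero}
z^\top A^j\one=0\quad\text{for all }j\le4m.
\end{equation}

For $z\in\cZ$, let $y_l=A^lz$ and $U_l=\bigcup_{l'<l}\supp y_{l'}$. Let $i=i(z)$ be the least index with $|\supp y_i\setminus U_i|\ge2\Lambda$, or $\infty$ if there is none. Note that $i\ge1$, and that $|U_l|\le2\Lambda l$ for all $l\le i$.

\begin{claim}\label{cl:explore}
With high probability, every $z\in\cZ$ has $i\le m/100$, and all entries of $y_i$ are less than $q/2$ in absolute value.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:explore}]
The second assertion follows from the first, because the entries of $y_i$ are bounded by $(3d)^i$ when the maximum degree is at most $3d$.

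Let $d\le n^{1/10}$, and suppose that $i>l=\lfloor m/100\rfloor$. Then the vectors $y_0,\ldots,y_l$ have supports of size at most $2\Lambda(l+1)\le n^{1/5}$. Lemma \ref{lem:exp} gives
$$d^{m/125}\le(d/300)^{l-1}\le\nu(y_l)\le2\Lambda(l+1)\le8^md^5.$$
This is impossible, since $m\ge2000$ and $d\to\infty$.

Let $d>n^{1/10}$ and fix $z$. The entries of $Az$ outside $\supp z$ are independent. Each is nonzero with probability at least $p$, as one sees by conditioning on all but one of the pairs that determine it. Hence $i=1$ with probability at least $1-e^{-d/10}$, and the union bound over $\cZ$ applies.
\end{proof}

\begin{claim}\label{cl:main}
Let $F\subseteq[n]$ with $|F|\ge0.99n$. Let $y\in\bZ^n$ have at least $2\Lambda$ nonzero entries in $F$, and let all its entries be less than $q/2$ in absolute value. Fix arbitrarily the adjacencies of all pairs not contained in $F$, and let the pairs in $F$ be edges independently with probability $p$. Then
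$$\Prob[\,y^\top A^j\one=0\text{ for all }j\le3m\,]\le4e^{-\lambda}.$$
\end{claim}

The two claims complete the proof. Indeed, fix $z$ and compute $y_1,y_2,\ldots$ in turn until the index $i$ is reached, exposing only the pairs that meet $U_1,U_2,\ldots$ The pairs inside $F=[n]\setminus U_i$ remain unexposed. If the conclusion of Claim \ref{cl:explore} holds for $z$, then Claim \ref{cl:main} applies to $y=y_i$. Since $z^\top A^{i+j}\one=y^\top A^j\one$, the conditional probability of \eqref{eq:zero} is at most $4e^{-\lambda}$. Finally, $4e^{-\lambda}|\cZ|=o(1)$.

\begin{proof}[Proof of Claim \ref{cl:main}]
Let $J$ be the set of integers in $(m/2,m]$. For $\theta\in\bZ_q^J$, set
$$f_\theta=\frac1q\sum_{t\in J}\theta_t\,y^\top A^{3t-1}\one .$$
By Fourier inversion, the probability in the claim is at most
\begin{equation}\label{eq:fourier}
q^{-|J|}\sum_\theta\E\,\ex(f_\theta)\le q^{-m/2}+\max_{\theta\ne0}|\E\,\ex(f_\theta)|.
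\end{equation}
By \eqref{eq:param}, it remains to prove that $|\E\,\ex(f_\theta)|\le3e^{-\lambda}$ for each $\theta\ne0$. Fix such a $\theta$. Let $t$ be the largest index with $\theta_t\ne0$, and put $j=3t-1$.

\medskip\noindent\emph{Choice of the layers.}
Replacing $y$ by $-y$ if necessary, assume that $y$ has at least as many positive as negative entries in $F$. Choose a set $V_0\subseteq F$ of $\Lambda$ vertices where $y>0$. Let $P$ be the set of all other vertices of $F$ where $y\ge0$. Then $|P|\ge0.49n$ and
\begin{equation}\label{eq:nonzero}
0<y(x)+y(h)<q\quad\text{for all }x\in V_0,\ h\in P.
\end{equation}
Put $D=\lceil\sqrt d\,\rceil$ and $N=\lfloor n/(100Dt)\rfloor$. Since $t\le m=o(\ln n)$,
\begin{equation}\label{eq:N}
N\ge n^{1/2-o(1)}\quad\text{and}\quad pDN\ge d/(200t)\to\infty.
\end{equation}

Split $P$ into a set $P_1$ of $2tN$ vertices and the remainder $P_2$. Generate the edges between $P_1$ and $P_2$ in two stages. In the doubled graph, we look for $tN$ disjoint stars, each with its center in $P_1$ and $2D$ leaves in $P_2$. We examine the vertices of $P_1$ one at a time. At least $n/4$ vertices of $P_2$ are unused at each step, so the expected number of unused neighbors is at least $d/2$. Each step therefore yields a star with conditional probability $1-o(1)$. By Chernoff's bound, the search fails with probability $e^{-\Omega(N)}\le e^{-\lambda}$.

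Assume that it succeeds. Divide the centers, which we call \emph{hubs}, into sets $H_1,\ldots,H_t$ of size $N$. Divide the leaves of each hub $h$ into sets $I(h)$ and $O(h)$ of size $D$. Let $I_l$ and $O_l$ be the unions of these sets over $h\in H_l$. Our layers are the $j+1$ disjoint sets
$$V_0,\ I_1,\ H_1,\ O_1,\ I_2,\ H_2,\ O_2,\ \ldots,\ I_t,\ H_t.$$
The following pairs are called \emph{variable}:
\begin{itemize}
\item the star edges between consecutive layers;
\item all pairs between $V_0$ and $I_1$, and between $O_l$ and $I_{l+1}$ for $l<t$. We call these pairs \emph{bridges}.
\end{itemize}
Condition on the doubled graph and on the adjacencies of all non-variable pairs. The variable pairs remain independent. A star edge is present with probability $1/2$ and a bridge with probability $p$.

\medskip\noindent\emph{Differencing.}
Write $A=A_0+X_1+\cdots+X_j$, where $A_0$ is fixed and the symmetric matrix $X_r$ records the variable pairs between the $r$-th pair of consecutive layers. We apply Lemma \ref{lem:diff} to $X_1,\ldots,X_j$. Put $Z_r=X_r-X'_r$, and let $Z(a,b)$ denote the entry of the appropriate $Z_r$ at a variable pair $a,b$.

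The operator $\Delta$ annihilates every product of the matrices $A_0,X_1,\ldots,X_j$ in which some $X_r$ is missing. It therefore annihilates all powers of $A$ below the $j$-th, and
$$\Delta(A^j)=\sum_\sigma Z_{\sigma(1)}\cdots Z_{\sigma(j)},$$
where $\sigma$ ranges over the permutations of $[j]$. A walk that passes exactly once between every two consecutive layers must run monotonically from $V_0$ to $H_t$, or from $H_t$ to $V_0$. Only these two orders contribute, whence
$$\Delta f_\theta\equiv\frac{\theta_t}q\sum_{x\in V_0}\sum_{h\in H_t}\bigl(y(x)+y(h)\bigr)(Z_1\cdots Z_j)(x,h)\pmod1.$$

For $x\in V_0$, define a function $v_x$ on the hubs, with values in $\mathbb R/\bZ$, as follows. For $h\in H_t$, let $v_x(h)=\theta_t(y(x)+y(h))/q$. For $h\in H_l$ with $l<t$, let
\begin{equation}\label{eq:rec}
v_x(h)=\sum_{a\in O(h)}\ \sum_{h'\in H_{l+1}}\ \sum_{b\in I(h')}Z(h,a)Z(a,b)Z(b,h')\,v_x(h').
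\end{equation}
Then
\begin{equation}\label{eq:first}
\Delta f_\theta\equiv\sum_{x\in V_0}\ \sum_{h\in H_1}\ \sum_{b\in I(h)}Z(x,b)Z(b,h)\,v_x(h)\pmod1.
\end{equation}

\medskip\noindent\emph{Growth along the layers.}
Call a star edge \emph{active} if $Z\ne0$ on it. This happens independently with probability $1/2$. Set
$$\gamma_l=\min\bigl(1/8,\ d^{(t-l)/8}/q\bigr).$$
We have $\gamma_t=1/q$, and $\gamma_1=1/8$ because $(t-1)/8\ge m/20$. Fix $x\in V_0$. Call a hub $h\in H_l$ \emph{good} if $\|v_x(h)\|\ge\gamma_l$ and at least $D/4$ of the edges from $h$ to $I(h)$ are active. We show that, with probability at least $1-te^{-\Omega(N)}$, each $H_l$ contains at least $N/3$ good hubs.

Since $q$ is prime, \eqref{eq:nonzero} shows that every $h\in H_t$ has $\|v_x(h)\|\ge1/q$. The hubs of $H_t$ are therefore good independently with probability $1-o(1)$, and Chernoff's bound settles the case $l=t$.

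Now let $l<t$. Condition on the values of $Z$ between the layers $I_{l+1},H_{l+1},\ldots,H_t$, and assume that $H_{l+1}$ has at least $N/3$ good hubs. Put
$$M=\max\Bigl(1,\Bigl\lfloor\frac1{8d^{1/8}\gamma_{l+1}}\Bigr\rfloor\Bigr).$$
Then $1/(8M)\ge\gamma_l$ and $M\gamma_{l+1}\ge d^{-1/8}/16$. By Lemma \ref{lem:cos}, there is a positive integer $\tau\le M$ such that
$$\sum_{h'\in H_{l+1}\text{ good}}\bigl(1-\cos2\pi\tau v_x(h')\bigr)\ge\frac N3\cdot\frac{d^{-1/4}}{1024}.$$
Let $h\in H_l$. With probability $1-o(1)$, at least $D/4$ edges from $h$ to $O(h)$ are active. Condition on these edges, and apply \eqref{eq:char} to the independent bridges in \eqref{eq:rec}. By \eqref{eq:N},
$$\E\cos2\pi\tau v_x(h)\le o(1)+\exp\Bigl(-p\cdot\frac{D^2}{16}\cdot\frac{Nd^{-1/4}}{3072}\Bigr)\le o(1)+e^{-\Omega(d^{1/4})}=o(1).$$
If $\|v_x(h)\|<1/(8M)$, then $\cos2\pi\tau v_x(h)>1/\sqrt2$. The probability $\rho$ that $\|v_x(h)\|\ge\gamma_l$ thus satisfies $(1-\rho)/\sqrt2-\rho\le o(1)$, and so $\rho\ge\sqrt2-1-o(1)$. It follows that $h$ is good with probability at least $0.4$.

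Under our conditioning, whether $h$ is good depends only on the star of $h$ and on the bridges leaving $O(h)$. These events are therefore independent for different $h\in H_l$. By Chernoff's bound, $H_l$ has at least $N/3$ good hubs with probability $1-e^{-\Omega(N)}$, which completes the induction.

\medskip\noindent\emph{The first layer.}
Condition on $Z_2,\ldots,Z_j$. Except with probability $\Lambda te^{-\Omega(N)}$, for every $x\in V_0$ the set $H_1$ contains at least $N/3$ hubs that are good for $x$. Each such hub has $1-\cos2\pi v_x(h)\ge1/4$. Applying \eqref{eq:char} to the bridges in \eqref{eq:first}, we see that the conditional expectation of $\ex(\Delta f_\theta)$ is at most $\exp(-\Lambda\,pDN/48)\le e^{-\Lambda}$. Since $\Lambda=n^{o(1)}$, this gives $\E\,\ex(\Delta f_\theta)\le2e^{-\Lambda}$.

As $2^j\le8^m$, Lemma \ref{lem:diff} bounds the absolute value of the conditional expectation of $\ex(f_\theta)$ by
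$$(2e^{-\Lambda})^{2^{-j}}\le2e^{-\lambda}.$$
Adding the probability that the search for stars fails, we obtain $|\E\,\ex(f_\theta)|\le3e^{-\lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sets}: Part 2}

Assume that the maximum degree is at most $3d$, and let $k=\lfloor\kappa/2\rfloor$. For sets $S$ of size $s\le d^2$, the number $w^G_j(S)$ takes at most $(3d)^{j+2}$ values. The vector $(w^G_0(S),\ldots,w^G_k(S))$ therefore takes at most
$$(3d)^{3k^2}\le e^{(3/4+o(1))s\ln n}$$
values. This is less than $\binom ns=e^{(1-o(1))s\ln n}$, so two of the sets have the same vector.

\subsection{Proof of Theorem \ref{thm:id}: Parts 1 and 3}

\begin{lemma}\label{lem:reduce}
An $(s,k)$-discrete graph $G$ of maximum degree at most $s$ is $(k+1)$-identifiable.
\end{lemma}

\begin{proof}
Let $W^H_{k+1}$ be a row permutation of $W^G_{k+1}$. After relabeling $H$, the two matrices are equal. For every vertex $x$ and every $j\le k$,
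$$w^G_j(N_G(x))=w^G_{j+1}(x)=w^H_{j+1}(x)=w^H_j(N_H(x))=w^G_j(N_H(x)).$$
The case $j=0$ shows that $|N_H(x)|=|N_G(x)|\le s$. Hence $N_H(x)=N_G(x)$ for all $x$.
\end{proof}

If $d=o(\ln n\ln\ln n)$, then $s=\lceil3d\rceil$ is admissible in Theorem \ref{thm:sets}, and $\kappa\le2k_*$. Part 1 now follows from Lemma \ref{lem:reduce}.

For Part 3, we adapt the counting argument mentioned in \cite{VZ}. Let $k=\lfloor(1-\eta)k_*\rfloor$, and note that $k\to\infty$. Graphs of maximum degree at most $3d$ give rise to at most
$$\prod_{j=1}^k\bigl((3d)^j+1\bigr)^n=\exp\Bigl(\bigl((1-\eta)^2+o(1)\bigr)\,\tfrac12nd\ln n\Bigr)$$
different matrices $W^G_k$. Each of them is shared by at most $n!=e^{o(nd\ln n)}$ graphs that are $k$-identifiable, because such graphs are isomorphic to each other. With high probability $G$ has $(1+o(1))nd/2$ edges, and every graph with this many edges has probability $\exp(-(1+o(1))\frac12nd\ln n)$. So $G$ is $k$-identifiable with probability $o(1)$.

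\subsection{Proof of Theorem \ref{thm:id}: Part 2}

We follow Section \ref{ss:main}, with a smaller modulus and a different choice of variable edges. Set
$$s=\lceil3d\rceil,\quad\lambda=5s\ln n,\quad m=1000s,\quad\Lambda=\lceil n^{1/20}\rceil,\quad\ell=\Bigl\lfloor\frac{\ln n}{100\ln(7d)}\Bigr\rfloor,$$
and let $q$ be a prime between $n^{1/100}$ and $2n^{1/100}$. Then $q^{-m/2}\le e^{-\lambda}$. The assumption on $d$ gives $m/\ell=o(\ln n)$.

For $z\in\cZ$, define $y_l$, $U_l$, and $i$ as before, but with all vectors reduced modulo $q$. By Lemma \ref{lem:exp} and the bound on the maximum degree, with high probability every $z\in\cZ$ has $i\le\ln n$, and $U_i$ together with its neighborhood has at most $n^{0.06}$ vertices. Fix $z$, expose the pairs meeting $U_i$, and assume that these two bounds hold. Let $F=[n]\setminus U_i$, and let $y$ be the vector with entries in $\{0,\ldots,q-1\}$ that represents $y_i$.

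For $\theta$ indexed by the integers in $(m/2,m]$, put $f_\theta=q^{-1}\sum_j\theta_j\,y^\top A^j\one$. We will show that
\begin{equation}\label{eq:bias2}
|\E\,\ex(f_\theta)|\le2e^{-\lambda}\quad\text{for all }\theta\ne0.
\end{equation}
The analog of \eqref{eq:fourier} and the union bound over $\cZ$ then show that $G$ is with high probability $(s,m+\lceil\ln n\rceil)$-discrete, and Lemma \ref{lem:reduce} finishes the proof.

Let $j$ be the largest index with $\theta_j\ne0$. Write
$$j=j_0+r+(r-1)\ell,\qquad\ell\le j_0\le2\ell,$$
so that $1\le r=o(\ln n)$. Generate the edges inside $F$ in two stages, and let $G'$ consist of the doubled graph on $F$ and the edges already exposed. A \emph{probe} is a path of length $j$ in $G'$ that starts in $F\cap\supp y$. Its \emph{marked} edges are the $(j_0+1)$-th edge and every $(\ell+1)$-th edge after it. Thus a probe has $r$ marked edges, the last of which ends the path.

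\begin{claim}\label{cl:probes}
With probability $1-e^{-\Omega(\Lambda)}$, we can find $\Lambda$ disjoint probes, without exposing the coins of their marked edges, such that all their unmarked edges are kept in $G$ and the following conditions hold in $G'$.
\begin{itemize}
\item[(i)] The only walks of length at most $j_0$ from $\supp y$ to an endpoint of a marked edge are the initial segments of length $j_0$ of the probes.
\item[(ii)] The only walks of length at most $\ell$ between endpoints of two different marked edges are the segments between consecutive marked edges of a probe.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:probes}]
Call a vertex \emph{seen} if it lies in $U_i$ or is an endpoint of an edge of $G'$ exposed so far. In particular, all of $\supp y$ is seen from the outset. We make $2\Lambda$ attempts, starting at different vertices $x\in F\cap\supp y$.

An attempt first exposes the pairs from $x$ to the unseen vertices. It then extends the path one step at a time, each time moving to a newly seen neighbor and exposing all remaining pairs at that neighbor. For an unmarked step, we toss the coins of the edges to the newly seen neighbors and choose a kept edge. Once the path is complete, we expose all remaining pairs at every vertex that can be reached from the path in at most $2\ell$ steps without using $x$. The attempt is stopped and declared a failure as soon as
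\begin{itemize}
\item a newly exposed edge joins two vertices that were both already seen, or
\item a vertex acquires more than $7d$ new neighbors, or
\item the path cannot be extended.
\end{itemize}

One attempt processes at most $n^{0.03}$ vertices, so there are never more than $n^{0.1}$ seen vertices. When a vertex is processed, its pairs with the unseen vertices are still unexposed. For one vertex, the three types of failure thus have conditional probabilities at most $2pn^{0.1}$, $n^{-3}$, and $e^{-d/2}$, respectively. Each attempt succeeds with conditional probability $1-o(1)$, and Chernoff's bound gives $\Lambda$ successes.

A successful attempt exposes a tree containing its probe. The trees of different attempts are disjoint, and each meets $\supp y$ only in its starting vertex $x$. A walk of length at most $2\ell$ in $G'$ from an endpoint of a marked edge stays in the corresponding tree until it reaches $x$. In this tree, the marked edges are at distance at least $j_0\ge\ell$ from $x$. This proves (i) and (ii).
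\end{proof}

Assume that the probes have been found. Condition on $G'$ and on all coins except those of the marked edges. For $g\in[r]$, let $X_g$ be the collection of coins of the $g$-th marked edges of all probes. We apply Lemma \ref{lem:diff} to $X_1,\ldots,X_r$.

Expand $f_\theta$ as a sum over walks in $G'$ that start in $\supp y$ and have length at most $j$. The operator $\Delta$ annihilates the term of a walk unless this walk uses a $g$-th marked edge for every $g$. By (i) and (ii), such a walk has length at least $j_0+r+(r-1)\ell=j$, with equality only if it is one of the probes. Therefore
$$\Delta f_\theta\equiv\frac{\theta_j}q\sum_{\text{probes }Q}y(x_Q)\prod_{g=1}^rZ_{Q,g}\pmod1,$$
where $x_Q$ is the first vertex of $Q$ and the $Z_{Q,g}$ are independent differences of two fair coins. Each product is symmetric and equals $\pm1$ with probability $2^{-r}$. Moreover, $\|\theta_jy(x_Q)/q\|\ge1/q$. Hence
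$$\E\,\ex(\Delta f_\theta)\le\bigl(1-8\cdot2^{-r}q^{-2}\bigr)^\Lambda.$$
By Lemma \ref{lem:diff}, the conditional expectation of $\ex(f_\theta)$ has absolute value at most
$$\exp(-8\cdot4^{-r}q^{-2}\Lambda)=\exp(-n^{0.03-o(1)})\le e^{-\lambda}.$$
Together with Claim \ref{cl:probes}, this proves \eqref{eq:bias2}. The proof of Theorem \ref{thm:id} is finished.

\section{Comparing discreteness and identifiability}\label{s:example}

We prove Theorem \ref{thm:example}. The construction is a switching of the type introduced by Godsil and McKay \cite{GM}; see also \cite{WQH}. Non-isomorphic graphs with equal walk matrices are discussed in \cite{LS}. Here we also need the rows to be pairwise different.

Let $G$ have vertices $a_1,\ldots,a_4$, $b_1,\ldots,b_4$, and $c_1,\ldots,c_5$, and the following edges:
\begin{itemize}
\item $a_ib_j$ whenever $i,j\in\{1,2\}$ or $i,j\in\{3,4\}$;
\item $c_1a_1$, $c_1a_3$, $c_2a_1$, $c_2a_4$, $c_3b_1$, $c_3b_3$, $c_4b_1$, $c_4b_4$;
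\item $c_1c_4$, $c_2c_3$, $c_2c_4$, $c_3c_4$, $c_3c_5$, $c_4c_5$.
\end{itemize}
The first two walk counts are as follows.
$$
\begin{array}{c|cccc|cccc|ccccc}
&a_1&a_2&a_3&a_4&b_1&b_2&b_3&b_4&c_1&c_2&c_3&c_4&c_5\\\hline
w_1&4&2&3&3&4&2&3&3&3&4&5&6&2\\
w_2&13&6&9&10&17&6&11&12&13&18&19&21&11
\end{array}
$$
The only coincidence is between $a_2$ and $b_2$, and $w_3(a_2)=23\ne19=w_3(b_2)$. Thus $G$ is WM-discrete.

Let $\alpha$ be the vector equal to $(1,1,-1,-1)$ on $a_1,\ldots,a_4$ and to zero elsewhere. Define $\beta$ in the same way on $b_1,\ldots,b_4$. Then $A\alpha=2\beta$ and $A\beta=2\alpha$. Both vectors are orthogonal to $\one$, and hence to every $A^j\one$.

Obtain $H$ from $G$ by complementing all sixteen pairs $a_ib_j$. Its adjacency matrix is $B=A-\alpha\beta^\top-\beta\alpha^\top$. It follows that $BA^j\one=A^{j+1}\one$ for all $j$, so $G$ and $H$ have the same walk matrix. An isomorphism from $G$ to $H$ would preserve the rows of this matrix. As the rows are pairwise different, it would be the identity map. Since $G\ne H$, the two graphs are not isomorphic, and $G$ is not WM-identifiable.

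\end{document}
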